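\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\dom}{\mathsf{dom}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\di}{\mathsf{d}}
\newcommand{\MAsigma}{\mathsf{MA(\sigma\textrm{-}centered)}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\Fs}{\mathsf{F_\sigma}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\bbbb}{\mathfrak{b}}
\newcommand{\re}{\upharpoonright}

\begin{document}

\title[A rigid complement by a change of base]{A homogeneous space with rigid complement, by a change of base}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Medini, van Mill and Zdomskyy that $2^\omega$ has a homogeneous subspace with dense rigid complement. The example is a set of reals, which is written in base $3$ to check homogeneity and in base $2$ to check rigidity. If $\bbbb=\cccc$, the same construction yields a countable dense homogeneous example, for which they assumed Martin's Axiom for $\sigma$-centered posets.
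\end{abstract}

\maketitle

Throughout, \emph{space} means separable metrizable space. A space is \emph{rigid} if the identity is its only autohomeomorphism. It is \emph{homogeneous} if any point can be sent to any other by an autohomeomorphism, and \emph{countable dense homogeneous} if the same is true of countable dense subsets.

Medini, van Mill and Zdomskyy showed that these opposite behaviors can occur in complementary subsets of the Cantor set. They constructed a homogeneous subspace of $2^\omega$ with dense rigid complement \cite[Theorem 6]{mmz} and, under $\MAsigma$, a countable dense homogeneous one \cite[Theorem 8]{mmz}. We know of no other proof of either result. Their method starts from a set that is invariant under a group of homeomorphisms, and kills by transfinite recursion the maps that are far from this group. The set is then moved to a new ordered compactum, obtained by splitting countably many points, and a case analysis shows that its complement there is rigid. For the second result the group has to grow during the recursion, which requires a theorem of Baldwin and Beaudoin \cite{baldwinbeaudoin} and an analysis of reduced words.

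In this article, we will prove both results more simply (see Theorems \ref{homogeneous} and \ref{cdh}). The observation behind the proof is that no points need to be split: binary expansion already splits the dyadic rationals, and translation by a non-integer triadic rational sends each of them to a point that is not split. A few lines (Theorem \ref{general}) then show that \emph{every} non-trivial candidate for a homeomorphism of the complement can be killed. So there is no compactum to construct and no case analysis, and the recursion just picks one point for each map. Homogeneity is given by a formula in the ternary digits. For the second result we only ask, in addition, that the digits of the chosen points change more and more rarely. No new homeomorphisms enter the recursion, and the weaker assumption $\bbbb=\cccc$ is enough.

Several of the ideas are borrowed. Using split points to obstruct the symmetries of an invariant set is the idea of \cite{mmz}, and the technique of killing homeomorphisms goes back to Kuratowski and Sierpi\'nski (see \cite{vanmills}). Lemma \ref{tail} is an explicit variant of van Mill's theorem that sets of reals invariant under rational translations are homogeneous \cite{vanmillh}. Obtaining $\lambda$-sets from rapidly growing functions is due to Rothberger \cite{rothberger}, and obtaining countable dense homogeneity from $\lambda$-sets is due to Hern\'andez-Guti\'errez, Hru\v{s}\'ak and van Mill \cite{hhm}. These last two ideas are also combined in \cite{amz}. Apart from the Baire category theorem, the only results we quote are the classical Lemmas \ref{lav} and \ref{roth}, and only the first is needed for Theorem \ref{homogeneous}.

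\section{Preliminaries}

Define $\pi:2^\omega\longrightarrow[0,1]$ by $\pi(x)=\sum_{n\in\omega}x_n2^{-n-1}$, and let $Q\subseteq 2^\omega$ consist of the eventually constant sequences. We will call two distinct points \emph{twins} if they have the same image under $\pi$. Thus the pairs of twins are the pairs $s^\frown 0111\ldots$ and $s^\frown 1000\ldots$ for $s\in 2^{<\omega}$. Twins belong to $Q$, and their common image is a dyadic rational in $(0,1)$.

Let $T=\{k/3^n:k\in\ZZZ,\ n\in\omega\}$. For $x,y\in 2^\omega$, write
$$
x\sim y\quad\text{if}\quad\pi(x)-\pi(y)\in T.
$$
This is an equivalence relation with countable classes. We will denote by $S^\ast$ the union of the classes that meet $S$. Let $P=\{x\in 2^\omega:\pi(x)\text{ is irrational}\}$, and notice that $P$ is co-countable, $P^\ast=P$ and $P\cap Q=\varnothing$.

For $x\in P$, let $\tau(x)\in 3^\omega$ be the ternary expansion of $\pi(x)$. In any base, each digit is a locally constant function on the irrationals. Hence $\tau$ is a homeomorphism of $P$ onto the set of sequences in $3^\omega$ that are not eventually periodic. Call $Z\subseteq 3^\omega$ a \emph{tail set} if it is closed under changing finitely many coordinates. Since changing finitely many ternary digits of a number adds an element of $T$ to it, we see that
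\begin{equation}\tag{$\dagger$}\label{base}
\text{if $S\subseteq P$ then $S^\ast$ is homeomorphic to the tail set $\tau[S^\ast]$.}
\end{equation}
We give $3^\omega$ the metric in which $\di(a,b)=2^{-m}$ when $a$ and $b$ first differ at $m$. Isometries are understood to be onto.

\begin{lemma}\label{tail}
For all $a,b\in 3^\omega$ there is an isometry $h_{a,b}$ of $3^\omega$ that sends $a$ to $b$, maps every tail set containing $a$ and $b$ onto itself, and fixes every $z$ such that $\di(a,z)>\di(a,b)$. In particular, tail sets are homogeneous.
\end{lemma}
\begin{proof}
Working modulo $3$, set
$$
h_{a,b}(z)_n=\begin{cases}z_n+b_n-a_n&\text{if }z\re n=a\re n,\\ z_n&\text{otherwise.}\end{cases}
$$
Clearly $h_{a,b}(a)=b$. If $z$ first differs from $a$ at $m$, then only the coordinates $n\leq m$ are affected, and $h_{a,b}(z)$ first differs from $b$ at $m$. So $h_{b,a}$ is the inverse of $h_{a,b}$, and both maps preserve the tail sets containing $a$ and $b$. They are isometries because, for both, the first $n$ coordinates of the value depend only on the first $n$ coordinates of the argument. Finally, $\di(a,z)>\di(a,b)$ means that $a_n=b_n$ for all $n\leq m$, in which case $z$ is fixed.
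\end{proof}

The next lemma is a special case of \cite[Theorem 3.9]{kechris}.

\begin{lemma}[Lavrentiev]\label{lav}
Every homeomorphism between subspaces of $2^\omega$ extends to a homeomorphism between $\Gd$ subspaces of $2^\omega$.
\end{lemma}

The rest of this section will be used only in Section \ref{sectioncdh}. Write $\psi<^\ast\varphi$ if $\psi(n)<\varphi(n)$ for all but finitely many $n$, and recall that $\bbbb$ is the least size of a $<^\ast$-unbounded subset of $\omega^\omega$. The equality $\bbbb=\cccc$ follows from $\MAsigma$, and it is strictly weaker, as the Laver model shows (see \cite{blass}). A space is a \emph{$\lambda$-set} if all of its countable subsets are $\Gd$. For the following lemma, see \cite{rothberger} or \cite[Section 2]{hhm}.

\begin{lemma}[Rothberger]\label{roth}
Every subspace of $2^\omega$ of size less than $\bbbb$ is a $\lambda$-set.
\end{lemma}

\section{The general method}

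Let $\GG$ consist of the continuous injections $g:\dom(g)\longrightarrow 2^\omega$ such that $\dom(g)$ is a $\Gd$ subset of $2^\omega$ containing $Q$, and $g$ moves at least one point. Such a map is determined by $\dom(g)$ and $g\re Q$, so we can write $\GG=\{g_\alpha:\alpha<\cccc\}$.

Call a closed set $K\subseteq 2^\omega$ \emph{twinned} if every non-empty relatively open subset of $K$ contains a pair of twins. The obvious example is $K=2^\omega$, and no other will be needed before Section \ref{sectioncdh}.

\begin{theorem}\label{general}
Assume that $g\in\GG$ moves some point of a twinned set $K$. Then there are $\cccc$ many $x\in K\cap\dom(g)$ such that $g(x)\not\sim x$.
\end{theorem}
\begin{proof}
Let $U=\{x\in K\cap\dom(g):g(x)\neq x\}$, which is non-empty and open in $K\cap\dom(g)$. Since $Q\subseteq\dom(g)$, every non-empty open subset of $U$ contains a pair of twins. In particular, the Polish space $U$ has no isolated points, so its comeager subsets have size $\cccc$. Therefore, it suffices to show that each of the relatively closed sets
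$$
U_t=\{x\in U:\pi(g(x))=\pi(x)+t\},\qquad t\in T,
$$
is meager in $U$. If $x\in U_0$ then $x$ and $g(x)$ are twins, so $U_0$ is countable. Now let $t\neq 0$, and suppose that $U_t$ contains twins $x$ and $y$. Then $\pi(g(x))=\pi(g(y))$, so $g(x)$ and $g(y)$ are twins as well, because $g$ is injective. Hence $t=\pi(g(x))-\pi(x)$ is a dyadic rational with $0<|t|<1$. Since $T$ contains no such number, $U_t$ contains no pair of twins, and so it is nowhere dense in $U$.
\end{proof}

\section{The homogeneous example}

\begin{theorem}\label{homogeneous}
There is a homogeneous $X\subseteq 2^\omega$ such that $2^\omega\setminus X$ is rigid and dense in $2^\omega$.
\end{theorem}
\begin{proof}
By recursion on $\alpha<\cccc$, choose $x_\alpha\in\dom(g_\alpha)$ so that the following conditions hold.
\begin{enumerate}
\item[(I)] $g_\alpha(x_\alpha)\not\sim x_\alpha$.
\item[(II)] $x_\alpha\in P$, and for every $\beta<\alpha$ we have $x_\alpha\not\sim g_\beta(x_\beta)$ and $g_\alpha(x_\alpha)\not\sim x_\beta$.
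\end{enumerate}
By Theorem \ref{general} with $K=2^\omega$, there are $\cccc$ many points that satisfy (I). Fewer than $\cccc$ points violate (II), because $P$ is co-countable, the classes are countable and $g_\alpha$ is injective. So the choice is always possible.

Set $X=\{x_\alpha:\alpha<\cccc\}^\ast$ and $Y=2^\omega\setminus X$. Then $X$ is homogeneous by \eqref{base} and Lemma \ref{tail}, and $Y$ is dense because it contains $Q$. Conditions (I) and (II) give $g_\alpha(x_\alpha)\in Y$ for every $\alpha$.

Suppose that $f\neq\id$ is an autohomeomorphism of $Y$. By Lemma \ref{lav}, some $g_\alpha$ extends $f$. Then $g_\alpha(x_\alpha)\in Y=g_\alpha[Y]$, so $x_\alpha\in Y$ because $g_\alpha$ is injective. This contradicts $x_\alpha\in X$.
\end{proof}

An autohomeomorphism of $2^\omega$ that maps $X$ onto itself is the identity on the dense set $Y$, hence everywhere. As $X$ is infinite, we recover \cite[Corollary 7]{mmz}.

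\begin{corollary}
There is a homogeneous $X\subseteq 2^\omega$ whose homogeneity is not witnessed by autohomeomorphisms of $2^\omega$ that preserve $X$.
\end{corollary}

\section{The countable dense homogeneous example}\label{sectioncdh}

\begin{theorem}\label{cdh}
Assume $\bbbb=\cccc$. Then there is a homogeneous and countable dense homogeneous $X\subseteq 2^\omega$ such that $2^\omega\setminus X$ is rigid and dense in $2^\omega$.
\end{theorem}
\begin{proof}
By \eqref{base} and Lemma \ref{keylemma} below, it suffices to carry out the recursion of Theorem \ref{homogeneous} in such a way that $X$ is an uncountable $\lambda$-set.

For $x\in 2^\omega$, let $e_x(0),e_x(1),\ldots$ list in increasing order the $i$ such that $x_i\neq x_{i+1}$, with $e_x(n)=\infty$ once the list has run out. Notice that $e_x\in\omega^\omega$ for $x\in P$. Given $\varphi\in\omega^\omega$ and $k\in\omega$, define
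$$
K(\varphi,k)=\{x\in 2^\omega:e_x(n)\geq\varphi(n)\text{ for all }n\geq k\}
$$
and $L(\varphi)=\bigcup_{k\in\omega}K(\varphi,k)$. Each $K(\varphi,k)$ is closed, and $Q\subseteq L(\varphi)$.

We claim that $K(\varphi,k)$ is twinned. Let $s$ be a non-empty initial segment of some $x\in K(\varphi,k)$, and say that the digit changes $j$ times along $s$. Repeat the last digit of $s$ to obtain $s'$ of length greater than $\varphi(j)$ and $\varphi(j+1)$. If $y$ is one of the twins $s'^\frown 0111\ldots$ and $s'^\frown 1000\ldots$, then $e_y(n)=e_x(n)$ for $n<j$, while $e_y(n)\geq\varphi(n)$ for $n\in\{j,j+1\}$ and $e_y(n)=\infty$ for $n>j+1$. So both twins belong to $K(\varphi,k)$, as desired.

At stage $\alpha$ of the recursion, let $X_\alpha=\{x_\beta:\beta<\alpha\}^\ast\subseteq P$. Using $\bbbb=\cccc$, first choose $\varphi_\alpha\in\omega^\omega$ such that $\varphi_\beta<^\ast\varphi_\alpha$ for all $\beta<\alpha$ and $e_x<^\ast\varphi_\alpha$ for all $x\in X_\alpha$. It follows that
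$$
L(\varphi_\alpha)\subseteq L(\varphi_\beta)\text{ for all }\beta<\alpha,\qquad\text{and}\qquad L(\varphi_\alpha)\cap X_\alpha=\varnothing.
$$
By continuity, $g_\alpha$ moves a point of $Q$, hence a point of some $K(\varphi_\alpha,k)$. By Theorem \ref{general}, we can therefore choose $x_\alpha\in L(\varphi_\alpha)$ satisfying (I) and (II).

The resulting set $X$ is uncountable, since $x_\alpha\notin X_\alpha$ for every $\alpha$. Furthermore, the displayed properties show that $X_\alpha=X\setminus L(\varphi_\alpha)^\ast$. As
$$
L(\varphi_\alpha)^\ast=\bigcup_{k\in\omega}\bigcup_{t\in T}\pi^{-1}\bigl[\pi[K(\varphi_\alpha,k)]+t\bigr]
$$
is an $\Fs$, each $X_\alpha$ is $\Gd$ in $X$. Every countable subset of $X$ is contained in some $X_\alpha$, because $\cccc$ has uncountable cofinality. It is $\Gd$ in $X_\alpha$ by Lemma \ref{roth}, hence it is $\Gd$ in $X$.
\end{proof}

The following lemma is a variant of \cite[Theorem 4.1]{hhm} (see also \cite{medvedev}). We follow the back-and-forth argument given there, but the isometries of Lemma \ref{tail} remove the need for Knaster--Reichbach covers and for convergence estimates.

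\begin{lemma}\label{keylemma}
If an uncountable tail set $Z\subseteq 3^\omega$ is a $\lambda$-set, then it is countable dense homogeneous.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be countable dense subsets of $Z$. Pick $p\in Z$ that is not a finite modification of a point of $A\cup B$, and let $C$ be the smallest tail set containing $A\cup B\cup\{p\}$. Then $C\subseteq Z$ is countable and $C\setminus(A\cup B)$ is dense. Since $C$ is $\Gd$ in $Z$, we can write $Z=\bigcup_{n\in\omega}F_n$, where each $F_n$ is closed in $Z$ and is either a singleton or disjoint from $C$.

Call a pair $(h,E)$ \emph{good} if $h$ is an isometry of $Z$ with $h[C]=C$, the set $E$ is closed in $Z$, and for every $z\in E$ we have $z\in A$ if and only if $h(z)\in B$. Say that $(h',E')$ \emph{extends} $(h,E)$ if $E\subseteq E'$ and $h'\re E=h\re E$.

Given $n$, every good pair $(h,E)$ has a good extension of the form $(h',E\cup F_n)$. Indeed, if $F_n\cap C=\varnothing$ or $F_n\subseteq E$ then $h'=h$ works. Otherwise $F_n=\{c\}$ for some $c\in C\setminus E$, so that $a=h(c)$ belongs to $C$ and lies outside the closed set $h[E]$. Since $B$ and $C\setminus B$ are both dense, there is $b\in C$ such that $\di(a,b)<\di(a,z)$ for all $z\in h[E]$, and $b\in B$ if and only if $c\in A$. By Lemma \ref{tail}, we can take $h'=h_{a,b}\circ h$. The same argument, applied to $(h^{-1},h[E])$ with $A$ and $B$ interchanged, gives a good extension $(h',E')$ of $(h,E)$ with $F_n\subseteq h'[E']$.

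Starting from $(\id,\varnothing)$ and alternating these two steps, we obtain good pairs $(h_n,E_n)$, each extending the previous one, such that $\bigcup_{n\in\omega}E_n=\bigcup_{n\in\omega}h_n[E_n]=Z$. Then $\bigcup_{n\in\omega}(h_n\re E_n)$ is an isometry of $Z$ that maps $A$ onto $B$.
\end{proof}

Once again, only the identity of $2^\omega$ preserves the example. Since the example has two distinct countable dense subsets, we obtain \cite[Corollary 10]{mmz} under the weaker assumption.

\begin{corollary}
Assume $\bbbb=\cccc$. Then there is a countable dense homogeneous $X\subseteq 2^\omega$ whose countable dense homogeneity is not witnessed by autohomeomorphisms of $2^\omega$ that preserve $X$.
\end{corollary}

Our argument does not settle the problem with which \cite{mmz} ends.

\begin{question}[Medini, van Mill, Zdomskyy]
Does $\ZFC$ alone yield a countable dense homogeneous $X\subseteq 2^\omega$ such that $2^\omega\setminus X$ is rigid and dense in $2^\omega$?
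\end{question}

\begin{thebibliography}{99}

\bibitem{amz} C. Agostini, A. Medini, L. Zdomskyy. Countable dense homogeneity and topological groups. arXiv:2501.09455.

\bibitem{baldwinbeaudoin} S. Baldwin, R. E. Beaudoin. Countable dense homogeneous spaces under Martin's axiom. \emph{Israel J. Math.} 65 (1989), 153--164.

\bibitem{blass} A. Blass. Combinatorial cardinal characteristics of the continuum. \emph{Handbook of set theory.} Springer, Dordrecht, 2010, 395--489.

\bibitem{hhm} R. Hern\'andez-Guti\'errez, M. Hru\v{s}\'ak, J. van Mill. Countable dense homogeneity and $\lambda$-sets. \emph{Fund. Math.} 226 (2014), 157--172.

\bibitem{kechris} A. S. Kechris. \emph{Classical descriptive set theory.} Graduate Texts in Mathematics, 156. Springer, New York, 1995.

\bibitem{mmz} A. Medini, J. van Mill, L. Zdomskyy. A homogeneous space whose complement is rigid. \emph{Israel J. Math.} 214 (2016), 583--595. Results are numbered as in arXiv:1410.0559.

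\bibitem{medvedev} S. V. Medvedev. Metrizable DH-spaces of the first category. arXiv:1401.7964.

\bibitem{vanmillh} J. van Mill. Homogeneous subsets of the real line. \emph{Compositio Math.} 46 (1982), 3--13.

\bibitem{vanmills} J. van Mill. Sierpi\'nski's technique and subsets of $\mathbb{R}$. \emph{Topology Appl.} 44 (1992), 241--261.

\bibitem{rothberger} F. Rothberger. Sur un ensemble toujours de premi\`ere cat\'egorie qui est d\'epourvu de la propri\'et\'e $\lambda$. \emph{Fund. Math.} 32 (1939), 294--300.

\end{thebibliography}

\end{document}
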